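\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{changepage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GF}{\mathsf{GF}(2)}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title[Identifying a Magnitude-Symmetric Matrix]{Identifying a Magnitude-Symmetric Matrix by Unique Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding which principal minors of a magnitude-symmetric matrix determine the others. Brunel and Urschel showed that, under a genericity condition on four-cycles, the smallest sufficient order is a graph invariant called the simple cycle sparsity. In this work, we give a short, self-contained proof of their theorem that uses only the first half of the condition. Their classification of chords and their determinant expansions are replaced by one observation: after indeterminates are added to the diagonal, the cofactors along the edges of a spanning cycle are irreducible polynomials. In addition, we obtain a simpler polynomial-time algorithm for recovering the matrix, with the same bound on the order of the minors queried.
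\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we revisit an identification problem that comes from the theory of determinantal point processes (DPPs). The inclusion probabilities of a DPP on $N$ items are the principal minors of an $N\times N$ matrix $K$, its kernel \cite{KT}. Samples therefore carry information about $K$ only through these minors. This leads to the \emph{principal minor assignment problem}, in which one has to find a matrix with given principal minors, preferably after looking at only a few minors of small order.

For symmetric matrices, the answer is governed by the induced cycles of the sparsity graph. Engel and Schneider \cite{ES} showed that the minors indexed by vertices, pairs and induced cycles determine a symmetric matrix up to diagonal similarity. An efficient recovery algorithm appears in \cite{RKT}, and in \cite{UBMR} the smallest sufficient order is identified as the least $\ell$ for which cycles of length at most $\ell$ span the cycle space.

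Without symmetry, the known arguments are much longer. Hartfiel and Loewy \cite{HL} and Loewy \cite{Loewy} gave rank conditions under which the full list of principal minors determines a matrix up to diagonal similarity and transposition, and the general case is characterized in \cite{CGGR}. Mantelos \cite{Man1,Man2} gives combinatorial proofs when every $2\times 2$ minor with disjoint row and column sets is nonzero, and in \cite{ACGGRS} minors of order at most four are shown to suffice for a large class of dense matrices. The hypotheses of these last three papers fail for sparse matrices, such as those supported on a long cycle.

A real matrix is \emph{magnitude-symmetric} if $|K_{i,j}|=|K_{j,i}|$ for all $i,j$. Brunel \cite{Brunel} studied dense matrices of this kind as kernels of signed DPPs, and Brunel and Urschel \cite{BU} treated arbitrary sparsity patterns. Their main theorem \cite[Theorem 1]{BU} states that, for a generic magnitude-symmetric matrix, the smallest sufficient order is the \emph{simple cycle sparsity} $\ell_+$, defined below. The obstacle is that the relevant cycles may have chords, so that exponentially many of them can contribute to one minor, and cancellation must be ruled out. In \cite{BU}, this is done by restricting the chords of a cycle in a minimal basis, arranging these chords in a ladder, expanding the minor according to the images of two special vertices, and factoring the remaining sum over spanning cycles \cite[Lemmas 1--4]{BU}. Cycles of length three and four are handled separately.

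\subsection{Our contributions}

We prove the theorem of Brunel and Urschel without any of these steps. In Section \ref{sec:signings}, we recall from \cite{BU}, with proofs, the elementary reduction to signs of cycles. Section \ref{sec:adjugate} contains the new argument. Given any positive simple cycle, we show that the cofactors along its edges are irreducible (Lemma \ref{lm:irred}), and then walk once around the cycle, using unique factorization at each edge, to show that principal minors determine its sign (Lemma \ref{lm:walk}). Chords play no role, and all lengths are treated at once. In Section \ref{sec:identify}, we deduce both halves of the theorem under a weaker genericity condition (Theorem \ref{thm:ell}). Finally, Section \ref{sec:alg}, which is not needed for Theorem \ref{thm:ell}, gives a short derivation of the algorithmic guarantees of \cite[Theorem 2]{BU} (Theorem \ref{thm:alg}). Our argument is not quantitative, and we do not reprove the result on noisy minors \cite[Theorem 3]{BU}.

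The tools we use are known. Studying principal minors through the inverse of $\diag(x_1,\dots,x_N)+K$ goes back to \cite{HL,Loewy}. The identity behind Lemma \ref{lm:walk}, and its link to factorizations, appear in the work of Al Ahmadieh and Vinzant \cite[Theorem 3.1]{AV}. The closest earlier argument is that of Al Ahmadieh \cite{AA}, who uses this identity to pass proportionality from one cofactor to another, and who shows that $\det(\diag(x_1,\dots,x_N)+M)$ is irreducible exactly when the matrix $M$ is. What we add is that the four-cycle condition of \cite{BU} makes the cofactors along a cycle irreducible, and that these cofactors alone are enough. Lemma \ref{lm:walk} could also be deduced from Loewy's theorem, but this would only move the difficulty into \cite{Loewy}. We assume no result from any of these papers.

\subsection{Notation and Definitions}

We mostly follow the terminology of \cite{BU}. Let $[N]=\{1,\dots,N\}$. We write $K_{S,T}$ for the submatrix of $K$ with rows $S$ and columns $T$, and put $K_S=K_{S,S}$ and $\Delta_S(K)=\det K_S$, with $\Delta_\emptyset(K)=1$.

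Let $G=([N],E)$ be a simple graph, and let $G[S]$ be the subgraph induced by $S$. A \emph{cycle} is a set of edges meeting each vertex an even number of times. Under symmetric difference, written $+$, the cycles form a subspace $\mathcal C(G)$ of $\GF^E$. A \emph{simple cycle} is (the edge set of) a connected two-regular subgraph, and a \emph{chord} of it is any other edge joining two of its vertices. A graph is \emph{two-connected} if it is connected, has an edge, and has no cut vertex. The \emph{blocks} of $G$ are its maximal two-connected subgraphs. They partition $E$, and each simple cycle lies in one of them.

A \emph{signing} is a map $\tau:E\to\{\pm1\}$. We write $\tau_{i,j}=\tau_{j,i}$ for its value on $\{i,j\}$, and $\tau(F)=\prod_{e\in F}\tau(e)$ for $F\subseteq E$. Signings are thus the maps $(-1)^\lambda$, where $\lambda$ is a linear functional on $\GF^E$.

The \emph{charged sparsity graph} $G=([N],E,\epsilon)$ of a magnitude-symmetric matrix $K$ has an edge $\{i,j\}$ whenever $i\neq j$ and $K_{i,j}\ne0$, and carries the signing $\epsilon_{i,j}=\sgn(K_{i,j}K_{j,i})$, called the \emph{charge}. A cycle $C$ is \emph{positive} if $\epsilon(C)=1$ and \emph{negative} otherwise. The positive cycles form a subspace $\mathcal C^+(G)$. The \emph{simple cycle sparsity} $\ell_+$ is the least $\ell\ge2$ such that, for every block $H$, the positive simple cycles of $H$ of length at most $\ell$ span $\mathcal C^+(H)$. It exists by Proposition \ref{prop:span}.

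\section{Principal Minors and Signings}\label{sec:signings}

In this section, we state the genericity condition and collect some basic facts, all of which appear in some form in \cite{BU}.

\begin{condition}\label{cond:gen}
For all distinct $i,j,k,l$ with $K_{i,j}K_{j,k}K_{k,l}K_{l,i}\ne0$, we have
$$|K_{i,j}K_{k,l}|\ne|K_{j,k}K_{l,i}|.$$
\end{condition}

Let $\mathcal K^*$ be the set of magnitude-symmetric matrices in $\R^{N\times N}$ that satisfy Condition \ref{cond:gen}. The class $\mathcal K\subseteq\mathcal K^*$ studied in \cite{BU} is defined by also requiring, for the same quadruples and all choices of signs, that
$$\pm K_{i,j}K_{j,k}K_{k,l}K_{l,i}\pm K_{i,j}K_{j,l}K_{l,k}K_{k,i}\pm K_{i,k}K_{k,j}K_{j,l}K_{l,i}\ne0.$$
Membership in either class depends only on the magnitudes of the entries.

Given a signing $\tau$, let $K^\tau$ be obtained from $K$ by multiplying both $K_{i,j}$ and $K_{j,i}$ by $\tau_{i,j}$, for each edge $\{i,j\}$. Note that the transpose of $K^\tau$ is $K^{\epsilon\tau}$. The minors of order one and two determine the numbers $K_{i,i}$ and $K_{i,j}K_{j,i}$, and conversely. Hence the magnitude-symmetric matrices that share these minors with $K$ are exactly the matrices $K^\tau$.

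To see how $\tau$ affects larger minors, expand $\Delta_S(K)$ over permutations, and collect those that differ only in the orientation of their cycles. The result is a sum over all ways of covering $S$ by disjoint vertices, edges and simple cycles of $G[S]$. Each cover contributes the product of the weights of its parts, where a vertex $i$, an edge $\{i,j\}$ and a simple cycle $C=i_1\;\dots\;i_n\;i_1$ have the respective weights
\begin{equation}\label{eqn:weights}
K_{i,i},\qquad -K_{i,j}K_{j,i},\qquad (-1)^{n-1}\big[1+\epsilon(C)\big]K_{i_1,i_2}K_{i_2,i_3}\cdots K_{i_n,i_1}.
\end{equation}
Negative simple cycles have weight zero. Passing from $K$ to $K^\tau$ therefore multiplies the weight of each positive simple cycle $C$ by $\tau(C)$, and changes no other weight.

It remains to check that $\ell_+$ is well defined. We follow the ear argument of \cite[Proposition 2]{BU}, shortened by Menger's theorem (see \cite[Chapter 3]{Diestel} for both tools).

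\begin{proposition}\label{prop:span}
If $H$ is a two-connected charged graph, then its positive simple cycles span $\mathcal C^+(H)$.
\end{proposition}

\begin{proof}
Simple cycles span $\mathcal C(H)$, so we may assume that $H$ has a negative simple cycle $F$. Take an ear decomposition $F=H_0\subset\dots\subset H_r=H$, in which each $H_t$ is two-connected and is obtained by adding a path that meets $H_{t-1}$ only in its two ends. Then $\dim\mathcal C(H)=r+1$, and so $\dim\mathcal C^+(H)=r$. By Menger's theorem, the ends of the $t$-th ear are joined to $F$ in $H_{t-1}$ by two disjoint, possibly trivial, paths, each meeting $F$ in one vertex. The two arcs of $F$ between these vertices have opposite charges, so one of them completes the ear and the two paths to a positive simple cycle of $H_t$. These $r$ cycles are independent, as each has an edge that the earlier ones lack.
\end{proof}

Since blocks are edge-disjoint, it follows that $\ell_+$ is the least $\ell\ge2$ such that every positive simple cycle of $G$ is a sum of positive simple cycles of length at most $\ell$.

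\section{Properties of Cofactors along a Cycle}\label{sec:adjugate}

In this section, we show that the sign of a positive simple cycle cannot be changed without changing a principal minor indexed by some of its vertices. Fix $K\in\mathcal K^*$ and a simple cycle $C$ of its sparsity graph, labelled so that $C=1\;2\;\dots\;n\;1$, where $n\ge3$. Let $X=\diag(x_1,\dots,x_n)$ be a matrix of indeterminates, and let
$$A=\adj\big(X+K_{[n]}\big)$$
be the adjugate, whose entries lie in the unique factorization domain $\R[x_1,\dots,x_n]$. The entry $A_{i,j}$ is the cofactor obtained by deleting row $j$ and column $i$, so it involves neither $x_i$ nor $x_j$.

\begin{lemma}\label{lm:irred}
Let $\{i,j\}$ be an edge of $C$, and $T=[n]\setminus\{i,j\}$. Then $A_{i,j}$ is irreducible, and its only term of highest degree is $-K_{i,j}\prod_{k\in T}x_k$.
\end{lemma}

\begin{proof}
Ordering the indices as $i,j,T$ and pivoting on $K_{i,j}$, we have
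$$A_{i,j}=-\det\begin{pmatrix}K_{i,j}&K_{i,T}\\K_{T,j}&X_T+K_T\end{pmatrix}=-K_{i,j}\det(X_T+M),$$
where $M_{k,l}=K_{k,l}-K_{k,j}K_{i,l}/K_{i,j}$ for $k,l\in T$. This gives the term of highest degree. Moreover, $M_{k,l}$ and $M_{l,k}$ are nonzero for every edge $\{k,l\}$ inside $T$. Indeed, $M_{k,l}=0$ would mean $K_{k,j}K_{i,l}=K_{i,j}K_{k,l}\neq0$, which Condition \ref{cond:gen} forbids, and likewise for $M_{l,k}$.

Suppose that $\det(X_T+M)=gh$, with $g$ and $h$ nonconstant. The left side has degree one in each $x_k$, $k\in T$, so each of these variables occurs in exactly one factor. The cycle $C$ with $i$ and $j$ removed is a path through $T$, and so it has an edge $\{k,l\}$ with $x_k$ in $g$ and $x_l$ in $h$. Treating $x_k$ and $x_l$ as constants and taking the coefficient of $\prod_{m\in T\setminus\{k,l\}}x_m$, we obtain
$$(x_k+M_{k,k})(x_l+M_{l,l})-M_{k,l}M_{l,k}=g_0(x_k)\,h_0(x_l)$$
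for some polynomials $g_0,h_0$ of degree one. Comparing coefficients gives $M_{k,l}M_{l,k}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:walk}
If $C$ is positive and $\tau$ is a signing with $\Delta_S(K^\tau)=\Delta_S(K)$ for all $S\subseteq V(C)$, then $\tau(C)=1$.
\end{lemma}

\begin{proof}
Let $B=\adj(X+K^\tau_{[n]})$. Lemma \ref{lm:irred} also applies to $K^\tau$. Comparing terms of highest degree, we see that for every edge $\{i,j\}$ of $C$,
\begin{equation}\label{eqn:divides}
A_{i,j}\text{ divides }B_{i,j}\quad\Longrightarrow\quad B_{i,j}=\tau_{i,j}A_{i,j}.
\end{equation}
By hypothesis, $X+K_{[n]}$ and $X+K^\tau_{[n]}$ have the same determinant
$$f=\sum_{S\subseteq[n]}\Delta_S(K)\prod_{k\in[n]\setminus S}x_k\ne0.$$
Their inverses are thus $A/f$ and $B/f$, and $B_{1,1}=\partial f/\partial x_1=A_{1,1}$. The rule $\partial(Y^{-1})=-Y^{-1}(\partial Y)Y^{-1}$ shows that the derivative of $A_{1,i}/f$ with respect to $x_j$ is $-A_{1,j}A_{j,i}/f^2$, and similarly for $B$. Therefore, for all $i,j\in[n]$ and $c\in\R$,
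\begin{equation}\label{eqn:step}
B_{1,i}=cA_{1,i}\quad\Longrightarrow\quad B_{1,j}B_{j,i}=cA_{1,j}A_{j,i}.
\end{equation}

Taking $i=1$ and $j=2$, we find that the irreducible polynomial $A_{2,1}$ divides $B_{1,2}$ or $B_{2,1}$. Replacing $\tau$ by $\epsilon\tau$ transposes $K^\tau$ and $B$. This preserves the hypothesis, and it preserves $\tau(C)$ because $C$ is positive. We may therefore assume that $A_{2,1}$ divides $B_{2,1}$.

We now show by induction on $i\in[n]$ that
$$B_{1,i}=c_iA_{1,i},\qquad\text{where } c_1=1 \text{ and } c_i=\tau_{1,2}\tau_{2,3}\cdots\tau_{i-1,i}.$$
The case $i=1$ was noted above. Suppose that the claim holds for some $i<n$, and let $j=i+1$. By \eqref{eqn:step},
$$B_{1,j}B_{j,i}=c_iA_{1,j}A_{j,i}.$$
If $B_{1,j}=0$, then $A_{1,j}=0$, and the claim holds for $j$. Otherwise, $A_{j,i}$ divides $B_{j,i}$. For $i=1$, this is our assumption. For $i>1$, the irreducible polynomial $A_{j,i}$ involves $x_1$ by Lemma \ref{lm:irred}, so it cannot divide $B_{1,j}$, which is nonzero and free of $x_1$. Thus $B_{j,i}=\tau_{i,j}A_{j,i}$ by \eqref{eqn:divides}, and cancelling $A_{j,i}$ leaves $B_{1,j}=c_jA_{1,j}$.

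In particular, $B_{1,n}=c_nA_{1,n}$. As $\{1,n\}$ is an edge of $C$, \eqref{eqn:divides} gives $c_n=\tau_{1,n}$, and so $\tau(C)=c_n\tau_{1,n}=1$.
\end{proof}

The following example shows that Condition \ref{cond:gen} cannot be dropped from Lemma \ref{lm:walk}.

\begin{example}
Let $K$ be the $4\times4$ skew-symmetric matrix with ones above the diagonal, and let $\tau$ equal $-1$ only on $\{1,2\}$. In both $K$ and $K^\tau$, the principal minors of odd order vanish, those of order two equal $1$, and the determinant is $(\pm1-1+1)^2=1$. However, the positive cycle $C=1\;2\;3\;4\;1$ has $\tau(C)=-1$.
\end{example}

\section{Identifying a Matrix from Principal Minors of Order at most $\ell_+$}\label{sec:identify}

In this section, we combine Lemma \ref{lm:walk} with the weights \eqref{eqn:weights} into an exact criterion, and read off the main theorem.

\begin{proposition}\label{prop:criterion}
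Let $K\in\mathcal K^*$ have charged sparsity graph $G$, let $\tau$ be a signing, and let $S\subseteq[N]$. Then $\Delta_T(K^\tau)=\Delta_T(K)$ for all $T\subseteq S$ if and only if $\tau(C)=1$ for every positive simple cycle $C$ of $G[S]$.
\end{proposition}

\begin{proof}
Necessity is Lemma \ref{lm:walk}. For sufficiency, note that all of the weights \eqref{eqn:weights} in $G[S]$ are then the same for $K$ and $K^\tau$.
\end{proof}

\begin{theorem}\label{thm:ell}
Let $K\in\mathcal K^*$, and suppose that its charged sparsity graph has simple cycle sparsity $\ell_+\ge3$.
\begin{itemize}
\item[(i)] If $K'$ is magnitude-symmetric and $\Delta_S(K')=\Delta_S(K)$ whenever $|S|\le\ell_+$, then $\Delta_S(K')=\Delta_S(K)$ for every $S\subseteq[N]$.
\item[(ii)] There is a matrix $\hat K$ with $|\hat K_{i,j}|=|K_{i,j}|$ for all $i,j$, such that $\Delta_S(\hat K)=\Delta_S(K)$ whenever $|S|<\ell_+$, and $\Delta_S(\hat K)\ne\Delta_S(K)$ for some $S$ with $|S|=\ell_+$.
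\end{itemize}
\end{theorem}

\begin{proof}
For (i), the minors of order at most two show that $K'=K^\tau$ for some signing $\tau$. By Lemma \ref{lm:walk}, $\tau$ equals $1$ on the positive simple cycles of length at most $\ell_+$. Every positive simple cycle is a sum of these, so $\tau$ equals $1$ on all of them. Now apply Proposition \ref{prop:criterion} with $S=[N]$.

For (ii), let $W$ be the span of the positive simple cycles of length less than $\ell_+$. By the minimality of $\ell_+$, some positive simple cycle $C$ of length $\ell_+$ lies outside $W$. A linear functional that vanishes on $W$ but not on $C$ gives a signing $\tau$ that equals $1$ on $W$ and has $\tau(C)=-1$. Let $\hat K=K^\tau$. By Proposition \ref{prop:criterion}, the principal minors of $\hat K$ and $K$ agree in all orders less than $\ell_+$, but differ for some $S\subseteq V(C)$. This set can only be $V(C)$ itself.
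\end{proof}

If $K\in\mathcal K$, then $\hat K\in\mathcal K$ as well, since the magnitudes are unchanged. Theorem \ref{thm:ell} therefore contains \cite[Theorem 1]{BU} in full.

\section{Efficiently Recovering a Matrix with One Query per Cycle}\label{sec:alg}

In this section, we turn Proposition \ref{prop:criterion} into an algorithm. Rather than solving for the sign of a cycle, the algorithm tests a bounded number of candidates against one minor. We assume exact real arithmetic, including square roots, at unit cost. Following \cite{BU}, let $\phi_G$ be the least $\phi\ge2$ such that any two distinct edges in a common block of $G$ lie on a simple cycle of length at most $\phi$.

For $S\subseteq[N]$, let $\mathcal P(S)$ be the span of the positive simple cycles of $G[S]$. By Proposition \ref{prop:span}, this is the sum of the spaces $\mathcal C^+(H)$ over the blocks $H$ of $G[S]$, so a basis can be computed in polynomial time. The next lemma bounds the number of candidates. Its proof uses cycle splittings like those in \cite[Lemma 1]{BU}.

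\begin{lemma}\label{lm:dim}
If a subspace $W\subseteq\GF^E$ contains $\mathcal P(T)$ for all $T\subsetneq S$, then $\dim(W+\mathcal P(S))\le\dim W+3$.
\end{lemma}

\begin{proof}
If $|S|\le4$, then $\dim\mathcal C(G[S])\le3$. So let $|S|\ge5$, and suppose that $G[S]$ has a positive simple cycle $C\notin W$. All positive simple cycles of $G[S]$ of length less than $|S|$ lie in $W$, so $V(C)=S$. Each chord splits $C$ into two shorter simple cycles of equal charge, and these are negative because $C\notin W$. Taking $C$ and one such cycle per chord as a basis of $\mathcal C(G[S])$, we see that a cycle of $G[S]$ is positive exactly when it uses an even number of chords of $C$.

Any two chords lie on a simple cycle of $G[S]$ that uses no other chord and is shorter than $C$. If they do not cross, take the cycle between them. If they cross, there are two simple cycles that use exactly these chords, and their lengths add up to $|S|+4<2|S|$. These short cycles are positive, and so lie in $W$. By adding them to any positive cycle of $G[S]$, we can cancel its chords in pairs, leaving $C$ or the empty set. Hence $\mathcal P(S)\subseteq W+\operatorname{span}\{C\}$.
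\end{proof}

Given query access to the principal minors $\Delta_S$ of an unknown $K\in\mathcal K^*$, the algorithm has three steps.

\medskip
\noindent{\bf Step 1:} Compute $K$ up to a signing.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
Query the minors of order one and two. These give the diagonal and the products $K_{i,j}K_{j,i}=\Delta_{\{i\}}\Delta_{\{j\}}-\Delta_{\{i,j\}}$, and hence $G$. Let $L$ be the magnitude-symmetric matrix with this diagonal, these products, and nonnegative entries above the diagonal. Then $K=L^\sigma$ for an unknown signing $\sigma$, and $L^\tau=K^{\sigma\tau}$ for every $\tau$.
\end{adjustwidth}

\medskip
\noindent{\bf Step 2:} List sets $S$ with $|S|\le3\phi_G$ whose spaces $\mathcal P(S)$ sum to $\mathcal P([N])$.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
This is a variant of the construction in \cite[Subsection 5.2]{BU}. In each block $H$ that contains a simple cycle, take a breadth-first search tree with root $r$. Every edge $e=\{u,v\}$ of $H$ lies on a simple cycle through $r$ of length at most $\phi_G$, so distances in $H$ satisfy $d(r,u)+d(r,v)+1\le\phi_G$. The fundamental cycle $F_e$ of each non-tree edge $e$ therefore has length at most $\phi_G$. The space $\mathcal C^+(H)$ is spanned by the positive cycles $F_e$ and the sums $F_e+F_{e'}$ of two negative ones.

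For each positive $F_e$, list $V(F_e)$. For each negative pair, find a shortest simple cycle $C$ through $e$ and $e'$, and list the vertex set of $F_e\cup C\cup F_{e'}$. This union is two-connected, so by Proposition \ref{prop:span}, $F_e+F_{e'}$ is a sum of its positive simple cycles. To find $C$, subdivide $e$ and $e'$, and join the two new vertices by two internally disjoint paths of least total length, which takes polynomial time \cite{Suurballe}.
\end{adjustwidth}

\medskip
\noindent{\bf Step 3:} Determine $\sigma$ on $\mathcal P([N])$, and output a matrix.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
Maintain a subspace $W\subseteq\mathcal P([N])$ on which $\sigma$ is known, starting from $W=0$. As long as some listed set has $\mathcal P(S)\not\subseteq W$, delete vertices from a copy of it, one at a time, until it is minimal with this property. Call the result $S$, and let $W'=W+\mathcal P(S)$. By Lemma \ref{lm:dim}, the known values of $\sigma$ have at most eight multiplicative extensions to $W'$. Represent each by a signing $\tau$, using Gaussian elimination.

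By Proposition \ref{prop:criterion}, each $L^\tau$ has the same principal minors as $K$ on the proper subsets of $S$. By the same proposition, $\Delta_S(L^\tau)=\Delta_S(K)$ if and only if $\tau$ and $\sigma$ agree on $\mathcal P(S)$. A single query of $\Delta_S$ thus identifies the correct extension, and we replace $W$ by $W'$. When the process stops, $W=\mathcal P([N])$. Output $L^\tau$ for any signing $\tau$ that agrees with $\sigma$ on $W$.
\end{adjustwidth}

\medskip

\begin{theorem}\label{thm:alg}
Let $K\in\mathcal K^*$ have sparsity graph $G$.
\begin{itemize}
\item[(i)] The above algorithm outputs a matrix with the same entry magnitudes and the same principal minors as $K$. It takes time polynomial in $N$ and makes at most $N^2-N+1$ queries, each of order at most $3\phi_G$.
\item[(ii)] If $\phi_G\ge3$, there are two matrices with the entry magnitudes of $K$ whose principal minors agree in all orders less than $\phi_G$, but not in all orders. An algorithm that is correct for both must therefore make a query of order at least $\phi_G$ on each.
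\end{itemize}
\end{theorem}

When $\phi_G=2$, the corresponding lower bound says only that the diagonal does not determine the minors of order two.

\begin{proof}
The output is correct by Proposition \ref{prop:criterion}. Step 1 makes $N+\binom N2$ queries. Each round of Step 3 makes one query and increases $\dim W$, which is at most $\dim\mathcal C(G)\le\binom{N-1}2$. This gives the stated total. The list in Step 2 has at most $|E|^2$ sets, so each round takes polynomial time.

For (ii), we use the charges chosen in \cite{BU}. Let $e\neq e'$ be edges of one block for which a shortest simple cycle through both has length $\phi_G$. Let $\tilde K$ have the magnitudes of $K$, with charge $-1$ exactly on $e$ and $e'$, and let $\tau$ equal $-1$ exactly on $e$. The positive simple cycles with $\tau(C)=-1$ are precisely the simple cycles through both edges. By Proposition \ref{prop:criterion}, $\tilde K$ and $\tilde K^\tau$ are as required.
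\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AA}
A. Al Ahmadieh. The fiber of the principal minor map. arXiv:2309.00806, 2023.

\bibitem{AV}
A. Al Ahmadieh and C. Vinzant. Determinantal representations and the image of the principal minor map. arXiv:2205.05267, 2022.

\bibitem{ACGGRS}
A. Aravind, A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, and C. Saha. Learning read-once determinants and the principal minor assignment problem. arXiv:2603.04255, 2026.

\bibitem{Brunel}
V.-E. Brunel. Learning signed determinantal point processes through the principal minor assignment problem. arXiv:1811.00465, 2018.

\bibitem{BU}
V.-E. Brunel and J. Urschel. Recovering a magnitude-symmetric matrix from its principal minors. arXiv:2404.06302, 2024.

\bibitem{CGGR}
A. Chatterjee, S. Ghosh, R. Gurjar, and R. Raj. Characterizing and testing principal minor equivalence of matrices. arXiv:2410.01961, 2024.

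\bibitem{Diestel}
R. Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{ES}
G. M. Engel and H. Schneider. Matrices diagonally similar to a symmetric matrix. \emph{Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem{HL}
D. J. Hartfiel and R. Loewy. On matrices having equal corresponding principal minors. \emph{Linear Algebra Appl.}, 58:147--167, 1984.

\bibitem{KT}
A. Kulesza and B. Taskar. Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.}, 5:123--286, 2012.

\bibitem{Loewy}
R. Loewy. Principal minors and diagonal similarity of matrices. \emph{Linear Algebra Appl.}, 78:23--64, 1986.

\bibitem{Man1}
H. Sapranidis Mantelos. Determinantally equivalent nonzero functions. arXiv:2302.02471, 2023.

\bibitem{Man2}
H. Sapranidis Mantelos. A structural characterization of determinantally equivalent functions. arXiv:2604.03934, 2026.

\bibitem{RKT}
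J. Rising, A. Kulesza, and B. Taskar. An efficient algorithm for the symmetric principal minor assignment problem. \emph{Linear Algebra Appl.}, 473:126--144, 2015.

\bibitem{Suurballe}
J. W. Suurballe. Disjoint paths in a network. \emph{Networks}, 4:125--145, 1974.

\bibitem{UBMR}
J. Urschel, V.-E. Brunel, A. Moitra, and P. Rigollet. Learning determinantal point processes with moments and cycles. arXiv:1703.00539, 2017.

\end{thebibliography}
}

\end{document}
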